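\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Half{\mathbb H}
\newcommand\R{\mathbb R}
\newcommand\Prob{\mathbf P}
\newcommand\E{\mathbf E}
\newcommand\F{\mathcal F}
\newcommand\ol\overline
\newcommand\sm\setminus
\newcommand\SLEk{SLE$_\kappa$}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\capa{Cap}

\title{Hitting probability and capacity for SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $0<\kappa<8$, we show that the probability that a chordal \SLEk\ curve
hits a Borel subset of the closed half-plane is comparable to an explicit
capacity of the set, with constants depending only on $\kappa$.
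This identifies the polar sets of SLE, gives a Wiener test for recurrence,
and decides when independent SLE curves can share a point, critical cases
included.
\end{abstract}

\section{Introduction}

This paper determines, up to a constant factor, the probability that a
chordal Schramm--Loewner evolution (\SLEk) curve hits an arbitrary set.
We start by explaining why one wants the set to be arbitrary.

Many questions about SLE ask whether the curve will visit some set, given
an initial segment. The domain Markov property turns this into a hitting
problem in the half-plane, but there is little control over the image of
the set. For example, Field and Lawler \cite{FL} estimate the probability
that the curve returns to a circle. After an initial segment has been
mapped away, the circle becomes a countable union of crosscuts. They bound
the probability of hitting each crosscut and add the bounds, which is enough
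for their purpose when $\kappa\le4$.

Sharp estimates are known for a disk \cite{AK,Bef,LR} and for the event of
visiting each of several disks \cite{LR2,RZ}. Schramm and Zhou \cite{SZ}
gave an integral test for regions under sufficiently regular graphs. The
size of the curve itself is now known precisely, including its exact
Hausdorff measure \cite{OAI,Zhan}. For a general set, however, the available
upper bound comes from covering it by disks and adding. This ignores the
fact that a curve which hits one disk of the cover tends to hit many, and
it does not even decide whether the probability is zero.

For Brownian motion the right quantity is capacity. Kakutani \cite{Kak}
identified the polar sets, and Benjamini, Pemantle and Peres \cite{BPP}
showed that hitting probabilities of Markov chains and Brownian motion are
within a factor of two of Martin capacity. Lyons \cite{Ly} had proved the
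corresponding theorem for percolation on trees. In all of these settings
the lower bound is a second moment calculation, and the same calculation
works for SLE. The upper bound restarts the process when it first hits the
set, and this does not work for SLE. The future depends on the whole past,
which has been conditioned to miss the set and may have shielded the rest
of the set from the tip. Our contribution is an upper bound that matches
the lower one.

To state the results, fix $0<\kappa<8$ and put
\[
 a=\frac2\kappa,\qquad \alpha=1-\frac\kappa8,\qquad \beta=4a-1.
\]
Thus $2-\alpha$ is the dimension of the curve, $\beta$ is the boundary
exponent, and $0<\alpha<\beta$. Let $\gamma$ be chordal \SLEk\ from $0$ to
$\infty$ in the upper half-plane $\Half$. It is a continuous curve that
tends to infinity \cite{RS}, and we also write $\gamma$ for its image.
For $z,w\in\ol\Half\sm\{0\}$ define
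\[
 K(z,w)=\frac{(|z|\vee|w|)^\beta}
 {|z-w|^{\alpha}\,\bigl(|z-w|\vee\Im z\vee\Im w\bigr)^{\beta-\alpha}},
\]
with $K(z,z)=\infty$. By \cite{LR2}, this is comparable in $\Half$ to the
two-point Green's function divided by the product of the one-point
functions. The capacity of a Borel set $A$ is
\[
 \capa(A)=\Bigl[\inf_\nu\iint K(z,w)\,\nu(dz)\,\nu(dw)\Bigr]^{-1},
\]
where $\nu$ ranges over probability measures carried by $A$.

\begin{theorem}\label{main}
There is $C<\infty$, depending only on $\kappa$, such that for every Borel
set $A\subset\ol\Half\sm\{0\}$,
\[
 C^{-1}\capa(A)\le\Prob\{\gamma\cap A\ne\emptyset\}\le C\capa(A).
\]
\end{theorem}

The set may be unbounded, may approach the origin, and may approach or
meet the real line. By conformal invariance the estimate holds in every
simply connected domain with the same constant. In particular, it holds
conditionally on any initial segment of the curve.

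Away from the boundary, $K$ is comparable to a Riesz kernel. Let $\capa_s$
denote capacity for the kernel $|z-w|^{-s}$.

\begin{theorem}\label{inter}
Let $\gamma^1,\dots,\gamma^k$ be independent, where $\gamma^i$ is chordal
SLE$_{\kappa_i}$ in a simply connected domain $D_i$ and $0<\kappa_i<8$.
Let $s=\sum_i(1-\kappa_i/8)$, and let $F\subset\bigcap_iD_i$ be compact.
There is $C<\infty$ such that for every compact $A\subset F$,
\[
 C^{-1}\capa_s(A)\le
 \Prob\{A\cap\gamma^1\cap\dots\cap\gamma^k\ne\emptyset\}\le C\capa_s(A).
\]
Here $C$ may depend on the laws of the curves and on $F$, but not on $A$.
\end{theorem}

For $k=1$ this says that an interior set is polar for \SLEk\ exactly when
its $\alpha$-capacity vanishes. In the language of \cite{Pe}, \SLEk\ is
locally intersection-equivalent to fractal percolation of the same
dimension. For instance, a self-similar Cantor set of dimension exactly
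$\alpha$ is almost surely missed, although covering it by disks gives only
a bound of order one. Since planar sets have zero $s$-capacity for
$s\ge2$, independent curves in one domain can share an interior point if
and only if $\sum_i(8-\kappa_i)<16$. Three SLE$_{8/3}$ curves and four
SLE$_4$ curves are critical, and have no common interior point.

The last result is the analogue of Wiener's test.

\begin{theorem}\label{wiener}
Let $A\subset\ol\Half$ be Borel and let
$A_n=A\cap\{2^n\le|z|<2^{n+1}\}$. Then $\gamma\cap A$ is almost surely
unbounded if $\sum_{n\ge0}\capa(A_n)=\infty$, and almost surely bounded
otherwise.
\end{theorem}

We treat only chordal SLE. Two-sided radial SLE appears as a tool, through
which we avoid conditioning on the first hit of $A$. We weight the Green's
function martingale by an equilibrium measure for $A$. A curve that is
heading for a point of $A$ is very likely to make this martingale large on
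the way, and a maximal inequality bounds the probability of that by the
capacity. The remaining curves are handled by induction over dyadic squares.

\section{Definitions and notation}

The letters $c$ and $C$ stand for positive finite constants that depend only
on $\kappa$ unless we say otherwise, and $\asymp$ means that a ratio lies
between two such constants. We write $B(w,r)$ for an open disk and $|\mu|$
for the total mass of a measure $\mu$.

For $z\in\ol\Half\sm\{0\}$ and $r>0$, let
\[
 p(z,r)=r^\alpha\,(r\vee\Im z)^{\beta-\alpha}\,|z|^{-\beta}.
\]
For $u\ge1$ we have $u^\alpha p(z,r)\le p(z,ur)\le u^\beta p(z,r)$.
Also, $p(z,r)\asymp p(w,r)$ if $|z|\asymp|w|$ and $|z-w|\le Cr$, and
$K(z,w)\asymp1/p(w,|z-w|)$ if $|z|\le C|w|$. We use these facts freely.

We need two known estimates. For $0<r\le|z|$,
\begin{equation}\label{one}
 \Prob\{\dist(z,\gamma)\le r\}\asymp p(z,r),
\end{equation}
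and for $0<r\le|z|\wedge|w|$,
\begin{equation}\label{two}
 \Prob\{\dist(z,\gamma)\le r,\ \dist(w,\gamma)\le r\}
 \le C\,p(z,r)\,p(w,r)\,K(z,w).
\end{equation}
The upper bounds are the one-point and two-point cases of
\cite[Theorem 1.1]{RZ}. The lower bound in \eqref{one} combines the interior
estimate \cite{LR,LW} with the boundary estimate \cite{AK}. The upper bound
in \eqref{one} holds trivially for $r>|z|$ as well.

Let $H_t$ be the unbounded component of $\Half\sm\gamma[0,t]$, and let
$g_t:H_t\to\Half$ solve $\partial_tg_t=a/(g_t-U_t)$, where $U$ is a standard
Brownian motion with filtration $\F_t$. For $z\in H_t$ put
\[
 Z_t(z)=g_t(z)-U_t,\qquad
 \Upsilon_t(z)=\frac{\Im Z_t(z)}{|g_t'(z)|},\qquad
 S_t(z)=\sin\arg Z_t(z).
\]
The Koebe theorem gives
\begin{equation}\label{koebe}
 \Upsilon_t(z)\asymp\Im z\wedge\dist(z,\gamma[0,t]).
\end{equation}
The Green's function at time $t$, divided by its initial value, is
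\begin{equation}\label{N}
 N_t(z)=\Bigl(\frac{\Upsilon_t(z)}{\Im z}\Bigr)^{-\alpha}
        \Bigl(\frac{S_t(z)}{S_0(z)}\Bigr)^{\beta}
 =\Bigl(\frac{|z|\,|g_t'(z)|}{|Z_t(z)|}\Bigr)^{\beta}
  \Bigl(\frac{\Upsilon_t(z)}{\Im z}\Bigr)^{\beta-\alpha}.
\end{equation}
We set $N_t(z)=0$ for $z\in\Half\sm H_t$. This is a nonnegative local
martingale, and hence a supermartingale. It is invariant under scaling, and
\begin{equation}\label{mult}
 N_{\tau+t}(z)=N_\tau(z)\,\tilde N_t(Z_\tau(z)),
\end{equation}
where $\tilde N$ is defined from the image under $Z_\tau$ of the curve after
time $\tau$.

Weighting by $N_t(w)$ gives two-sided radial \SLEk\ through $w$, whose law
we denote by $\Prob^*_w$; see \cite{LW}. It is defined up to a time $T_w$,
and $\Upsilon_t(w)\to0$ as $t\uparrow T_w$. For stopping times
$\tau\le\tau'$ and $V\in\F_{\tau'}$,
\begin{equation}\label{tilt}
 \E[N_{\tau'}(w);V,\ \tau'<\infty\mid\F_\tau]
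 =N_\tau(w)\,\Prob^*_w\{V,\ \tau'<T_w\mid\F_\tau\}.
\end{equation}
Under $\Prob^*_w$ and given $\F_\tau$, the image under $Z_\tau$ of the rest
of the curve has law $\Prob^*_{Z_\tau(w)}$. Let
\[
 \sigma_w(r)=\inf\{t:|\gamma(t)-w|\le r\}.
\]
Under $\Prob^*_w$, all of these times come before $T_w$.

\begin{lemma}\label{fresh}
Let $w\in\Half$ and $0<R\le|w|/2$, and let $\tau\le\sigma_w(R)$ be a
stopping time. On $\{\tau<\infty\}$,
\begin{gather}
 N_\tau(z)\asymp N_\tau(w)\qquad\text{for }z\in\Half,\ |z-w|\le R/2,
 \label{harn}\\
 \Prob\{\sigma_w(R/2)<\infty\mid\F_\tau\}\le C\,N_\tau(w)\,p(w,R).
 \label{condone}
\end{gather}
\end{lemma}

\begin{proof}
The set $B(w,R)\cap\Half$ is connected and misses $\gamma[0,\tau]$. If it is
disjoint from $H_\tau$, both sides of both estimates vanish. Otherwise it is
contained in $H_\tau$. By reflection if necessary, $Z_\tau$ is then a
univalent function on $B(w,R)$ that omits $0$. For $|z-w|\le R/2$, the
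distortion and Koebe theorems give
\begin{equation}\label{distort}
\begin{gathered}
 |g_\tau'(z)|\asymp|g_\tau'(w)|,\qquad
 |Z_\tau(z)-Z_\tau(w)|\asymp|z-w|\,|g_\tau'(w)|,\\
 |Z_\tau(z)|\asymp|Z_\tau(w)|\ge cR\,|g_\tau'(w)|.
\end{gathered}
\end{equation}
Let $\rho=\dist(w,\gamma[0,\tau])\ge R$. By \eqref{koebe}, the ratios
$\Upsilon_\tau(z)/\Im z$ and $\Upsilon_\tau(w)/\Im w$ are both comparable to
$1$ if $\Im w\le\rho$, and to $\rho/\Im w$ otherwise. Now \eqref{harn}
follows from the last expression in \eqref{N}.

By considering $\Im w\le R$ and $\Im w>R$ separately, we also get
$R\vee\Upsilon_\tau(w)\asymp\Upsilon_\tau(w)(R\vee\Im w)/\Im w$. Therefore
\begin{equation}\label{Np}
\begin{aligned}
 N_\tau(w)\,p(w,R)
 &\asymp R^\alpha\,(R\vee\Upsilon_\tau(w))^{\beta-\alpha}
 \Bigl(\frac{|g_\tau'(w)|}{|Z_\tau(w)|}\Bigr)^\beta\\
 &=p\bigl(Z_\tau(w),R\,|g_\tau'(w)|\bigr).
\end{aligned}
\end{equation}
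The image of $\ol{B(w,R/2)}$ lies within $CR|g_\tau'(w)|$ of $Z_\tau(w)$, so
\eqref{one} and the domain Markov property give \eqref{condone}.
\end{proof}

\section{The capacity estimate}

We first record the lower bound, which is the usual second moment argument.

\begin{proposition}\label{lower}
If $A\subset\ol\Half\sm\{0\}$ is compact, then
$\Prob\{\gamma\cap A\ne\emptyset\}\ge c\capa(A)$.
\end{proposition}

\begin{proof}
Let $\nu$ be a probability measure on $A$, let $r<\dist(0,A)$, and put
\[
 Y=\int \frac{1\{\dist(z,\gamma)\le r\}}{p(z,r)}\,\nu(dz).
\]
By \eqref{one} and \eqref{two}, $\E[Y]\ge c$ and
$\E[Y^2]\le C\iint K\,d\nu\,d\nu$. The Cauchy--Schwarz inequality gives
$\Prob\{\dist(A,\gamma)\le r\}\ge c\capa(A)$. Now let $r\downarrow0$.
\end{proof}

The upper bound rests on the next lemma. When $\Re w\ge0$, we say that $z$
is \emph{ahead of} $w$ if
\[
 \Re z\ge\Re w\qquad\text{or}\qquad|z-w|\le3\Im z.
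\]
The purpose of this condition is to exclude points near the real line that
the curve must pass over, and nearly cut off, on its way to $w$.

\begin{lemma}\label{key}
For all $c_1,\epsilon>0$ there is $\eta>0$ with the following property.
Let $w\in\Half$ with $\Re w\ge0$, let $0<s<R\le|w|/2$, and let $\mu$ be a
finitely supported measure on $B(w,R)\cap\Half$. Suppose that every atom at
distance more than $s$ from $w$ is ahead of $w$, and that
\[
 \int\frac{\mu(dz)}{p(w,|z-w|\vee s)}\ge c_1,\qquad |\mu|\le\eta\,p(w,R).
\]
Then for every stopping time $\tau\le\sigma_w(R)$,
\[
 \Prob^*_w\Bigl\{\int N_t\,d\mu<\eta\text{ for all }
 t\in[\tau,\sigma_w(4s)]\Bigm|\F_\tau\Bigr\}\le\epsilon.
\]
\end{lemma}

\begin{proof} This is the subject of Section~\ref{keysec}. \end{proof}

It is essential that $\epsilon$ can be made small while $c_1$ stays fixed.
This will absorb the constants lost at each step of the induction.

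We now construct the measure to which the lemma will be applied. For a
closed dyadic square $Q\subset\ol\Half$ with side $\ell(Q)$ and center
$w_Q$, let
\[
 \pi(Q)=p(w_Q,\ell(Q)),\qquad \sigma_Q=\sigma_{w_Q}(4\ell(Q)).
\]
A \emph{top square} is a maximal dyadic square with
$20\ell(Q)\le\dist(0,Q)$. The top squares cover $\ol\Half\sm\{0\}$, each has
$\ell(Q)\asymp\dist(0,Q)$, and there are boundedly many of each size.

Fix a top square $Q_0$ in the right quadrant. Fix also a nonempty collection
of dyadic subsquares of $Q_0$ of equal size, which we call \emph{leaves}.
From now on a \emph{square} is a dyadic subsquare of $Q_0$ that contains a
leaf. Let $A(Q)$ be the union of the leaves in $Q$, and let $Q\wedge Q'$ be
the smallest square containing $Q$ and $Q'$.

Order the four children of a dyadic square as bottom left, bottom right, top
left, top right. This orders the leaves lexicographically. If $w$ and $z$
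lie in different children of $P$, with $z$ in the later one, then $z$ is
ahead of $w$. Indeed, either both children are at the bottom and
$\Re z\ge\Re w$, or else $\Im z\ge\ell(P)/2$ and
$|z-w|\le\sqrt2\,\ell(P)$.

For each square $Q$, define masses on the leaves $\lambda\subset Q$, working
from the last leaf to the first, by
\begin{equation}\label{sweep}
 \mu_Q(\lambda)=\pi(\lambda)\Bigl(1-
 \sum_{\lambda'\subset Q,\ \lambda'>\lambda}
 \frac{\mu_Q(\lambda')}{\pi(\lambda\wedge\lambda')}\Bigr)_+ .
\end{equation}
We place the mass $\mu_Q(\lambda)$ at $w_\lambda$ and write $m(Q)=|\mu_Q|$.
This is an equilibrium measure for a one-sided kernel. It is modeled on the
left-to-right treatment of percolation on trees in \cite{Ly,BPP}.

\begin{lemma}\label{energy}
If $\mu=\mu_{Q_0}$, then $\sum_P\mu(P)^2/\pi(P)\le C\,m(Q_0)$, where the sum
is over all squares.
\end{lemma}

\begin{proof}
By \eqref{sweep},
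$\sum_{\lambda'\ge\lambda}\mu(\lambda')/\pi(\lambda\wedge\lambda')=1$
whenever $\mu(\lambda)>0$. Hence
\[
 m(Q_0)=\sum_{\lambda\le\lambda'}
 \frac{\mu(\lambda)\mu(\lambda')}{\pi(\lambda\wedge\lambda')}
 \ge\frac12\sum_{\lambda,\lambda'}
 \frac{\mu(\lambda)\mu(\lambda')}{\pi(\lambda\wedge\lambda')}.
\]
The ancestor $k$ generations above a square $P'$ has $\pi$ at least
$c\,2^{k\alpha}\pi(P')$. Thus $\sum_{P\supset P'}1/\pi(P)\le C/\pi(P')$, and
we apply this with $P'=\lambda\wedge\lambda'$.
\end{proof}

\begin{proposition}\label{induct}
There is $\Lambda<\infty$, depending only on $\kappa$, such that for every
square $Q$, on $\{\sigma_Q<\infty\}$,
\begin{equation}\label{hyp}
 \Prob\{\gamma\cap A(Q)\ne\emptyset\mid\F_{\sigma_Q}\}
 \le\Lambda\,N_{\sigma_Q}(w_Q)\,m(Q).
\end{equation}
\end{proposition}

\begin{proof}
We use induction from the leaves upward. Write $\mu=\mu_Q$ and
$N=N_{\sigma_Q}(w_Q)$. By \eqref{harn}, there is $C_1$ such that
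\begin{equation}\label{C1}
 N_{\sigma_Q}(z)\le C_1N,\qquad z\in Q\cap\Half.
\end{equation}
Let $\epsilon=1/(4C_1)$. Let $\eta$ be given by Lemma~\ref{key} for this
$\epsilon$ and for the constant $c_1$ in \eqref{pot} below, which depends
only on $\kappa$. Choose $\eta'\in(0,1/2)$, again depending only on
$\kappa$, so that $\eta'\pi(Q)\le\eta\,p(w,3\ell(Q))$ for all $w\in Q$.

\medskip
{\bf Case 1 (heavy square):} $m(Q)>\eta'\pi(Q)$.

By \eqref{condone}, the left side of \eqref{hyp} is at most
$CN\pi(Q)\le CNm(Q)/\eta'$. So \eqref{hyp} holds if $\Lambda\ge C/\eta'$.
Every leaf falls in this case, since $m(\lambda)=\pi(\lambda)$.

\medskip
{\bf Case 2 (light square):} $m(Q)\le\eta'\pi(Q)$.

For a square $P\subset Q$, let
\[
 b(P)=\sum_{\lambda}\frac{\mu(\lambda)}{\pi(P\wedge\lambda)},
\]
summed over the leaves of $Q$ that come after all the leaves of $P$.
Comparing the recursions \eqref{sweep} for $Q$ and for $P$ shows that the
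restriction of $\mu$ to $P$ is $(1-b(P))_+\,\mu_P$.

Let $\mathcal S$ be the collection of maximal squares $P\subset Q$ with
\begin{equation}\label{stop}
 b(P)+\frac{\mu(P)}{\pi(P)}\ge\frac12.
\end{equation}
Every leaf of $Q$ satisfies \eqref{stop}, and $Q$ does not. Thus
$\mathcal S$ consists of proper subsquares of $Q$, and it partitions the
leaves of $Q$. If $P\in\mathcal S$ has parent $\hat P$, then
$b(P)\le b(\hat P)+\mu(\hat P)/\pi(\hat P)<1/2$. Hence $m(P)\le2\mu(P)$, and
\begin{equation}\label{sum}
 \sum_{P\in\mathcal S}m(P)\le2\,m(Q).
\end{equation}

Let $M_t=\int N_t\,d\mu$. This is a nonnegative supermartingale, so
\eqref{C1} and the maximal inequality give
\begin{equation}\label{doob}
 \Prob\Bigl\{\sup_{t\ge\sigma_Q}M_t\ge\eta\Bigm|\F_{\sigma_Q}\Bigr\}
 \le C_1Nm(Q)/\eta.
\end{equation}

Fix $P\in\mathcal S$, and let $w=w_P$, $s=\ell(P)$ and $R=3\ell(Q)$. Then
$\sigma_Q\le\sigma_w(R)\le\sigma_P$. Let $\mu'$ be the restriction of $\mu$
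to the leaves in $P$ and the leaves after $P$. Atoms of the first kind are
within distance $s$ of $w$, and atoms of the second kind are ahead of $w$.
For a leaf $\lambda$ of either kind,
$p(w,|w_\lambda-w|\vee s)\le C\pi(P\wedge\lambda)$. Therefore \eqref{stop}
gives
\begin{equation}\label{pot}
 \int\frac{\mu'(dz)}{p(w,|z-w|\vee s)}\ge c_1.
\end{equation}
Moreover $|\mu'|\le\eta'\pi(Q)\le\eta\,p(w,R)$. So Lemma~\ref{key} applies
to $\mu'$, and the event
\[
 V_P=\{\sigma_P<\infty,\ M_t<\eta\text{ for all }t\in[\sigma_Q,\sigma_P]\}
\]
satisfies $\Prob^*_w\{V_P\mid\F_{\sigma_Q}\}\le\epsilon$. Since
$V_P\in\F_{\sigma_P}$, the induction hypothesis, \eqref{tilt} and \eqref{C1}
give
\begin{align*}
 \Prob\{V_P,\ \gamma\cap A(P)\ne\emptyset\mid\F_{\sigma_Q}\}
 &\le\Lambda\,m(P)\,\E[N_{\sigma_P}(w);V_P\mid\F_{\sigma_Q}]\\
 &\le\Lambda\,m(P)\,C_1N\epsilon.
\end{align*}

If $\gamma$ hits $A(Q)$ and the event in \eqref{doob} fails, then for some
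$P\in\mathcal S$ the event $V_P$ occurs and $\gamma$ hits $A(P)$. Summing
with \eqref{sum}, we find that the left side of \eqref{hyp} is at most
\[
 \Bigl(\frac{C_1}\eta+\frac\Lambda2\Bigr)N\,m(Q).
\]
This proves \eqref{hyp} provided that $\Lambda\ge2C_1/\eta$.
\end{proof}

To combine different top squares we need one more observation.

\begin{lemma}\label{add}
For Borel $A\subset\ol\Half\sm\{0\}$,
\[
 \capa(A)\ge c\,\Bigl(1\wedge\sum_Q\capa(A\cap Q)\Bigr),
\]
where the sum is over top squares.
\end{lemma}

\begin{proof}
Divide the top squares into boundedly many classes so that points in
different squares of one class have moduli differing by a factor of at least
$4$. For such pairs of points, $K\le C$. It suffices to bound a finite sum
$q=\sum q_i$ within one class, where $q_i=\capa(A\cap Q_i)>0$. Choose
probability measures $\nu_i$ on $A\cap Q_i$ with energy at most $2/q_i$.
Then $q^{-1}\sum q_i\nu_i$ has energy at most $2/q+C$.
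\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Both $\capa(A)$ and $\Prob\{\gamma\cap A\ne\emptyset\}$ are the suprema of
their values on compact subsets of $A$. For the probability, this is
Choquet's capacitability theorem applied to the random closed set $\gamma$.
So we may take $A$ compact, and Proposition~\ref{lower} gives the lower
bound. For the upper bound, Lemma~\ref{add}, a union bound and reflection
symmetry allow us to assume that $A\subset Q_0$, a top square in the right
quadrant.

Let $u=\Prob\{\gamma\cap A\ne\emptyset\}$, and suppose that $u>0$. Take as
leaves the dyadic subsquares of $Q_0$ of side $2^{-n}$ that meet $A$. Let
$\nu_n=\mu_{Q_0}/m(Q_0)$. Since $N_t(w_{Q_0})$ is a supermartingale started
at $1$, Proposition~\ref{induct} gives $u\le\Lambda\,m(Q_0)$. By
Lemma~\ref{energy},
\[
 \sum_P\frac{\nu_n(P)^2}{\pi(P)}\le\frac{C}{m(Q_0)}\le\frac Cu.
\]

For $0<\rho\le\ell(Q_0)$, let $K_\rho$ be the continuous kernel obtained from
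$K$ by replacing $|z-w|$ with $|z-w|\vee\rho$. Suppose that $2^{-n}\le\rho$.
Any two atoms $z,w$ of $\nu_n$ lie in equal or adjacent squares $P,P'$ of a
common side comparable to $|z-w|\vee\rho$, and then
$K_\rho(z,w)\le C/\pi(P)$. Adjacent squares of equal side have comparable
values of $\pi$. Using $2\nu_n(P)\nu_n(P')\le\nu_n(P)^2+\nu_n(P')^2$, we get
\[
 \iint K_\rho\,d\nu_n\,d\nu_n\le C\sum_P\frac{\nu_n(P)^2}{\pi(P)}\le\frac Cu.
\]
A subsequential weak limit $\nu$ of $\nu_n$ is a probability measure on $A$
that satisfies this bound for every $\rho$. Letting $\rho\downarrow0$ shows
that $\capa(A)\ge u/C$.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{keysec}

The idea is to divide the integral in the lemma according to the distance
from $w$. Suppose that one dyadic scale carries a substantial part of it.
Then the martingale is already large when the curve arrives at that scale.
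If no scale does, we can group the scales into many blocks. While crossing a
block, the curve has a fixed chance of leaving a fixed proportion of the
block accessible, and again this makes the martingale large. It is unlikely
to fail in every block.

The first case uses the following estimate.

\begin{lemma}\label{angle}
If $0<R\le|w|/4$, $\delta>0$, and $\tau\le\sigma_w(2R)$ is a stopping time,
then
\[
 \Prob^*_w\{N_{\sigma_w(R)}(w)\,p(w,R)<\delta\mid\F_\tau\}\le C\delta.
\]
\end{lemma}

\begin{proof}
By \eqref{tilt}, the left side is at most
\[
 \frac{\delta}{p(w,R)}\cdot
 \frac{\Prob\{\sigma_w(R)<\infty\mid\F_\tau\}}{N_\tau(w)}.
\]
Apply \eqref{condone} with radius $2R$.
\end{proof}

For the second case we must show that a given point stays accessible with
positive probability. We steer the curve close to $w$ and then use an escape
estimate. Arguments of this kind give the lower bounds for the two-point
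Green's function in \cite{LZ,LR2}. We include the details because we need
uniformity up to the real line.

\begin{lemma}\label{escape}
For $w\in\Half$ and $L\ge4$,
\[
 \Prob^*_w\{|\gamma(t)|\ge L|w|\text{ for some }t<T_w\}\le CL^{-\beta}.
\]
\end{lemma}

\begin{proof}
By scaling, let $|w|=1$, and put $y=\Im w=S_0(w)$. Let $\tau$ be the first
time that $|\gamma(t)|=L$. By \eqref{tilt}, the probability is
$\E[N_\tau(w)]$.

Suppose that $w\in H_\tau$. The two arcs of the circle $\{|z|=L\}$ from
$\gamma(\tau)$ to the real line are crosscuts of $H_\tau$. One of them
separates $w$ from the whole of one side of $\partial H_\tau$, where the two
sides are the boundary arcs from $\gamma(\tau)$ to $\infty$. The harmonic
measure of either side from $w$ is at least $S_\tau(w)/\pi$. Therefore
$S_\tau(w)$ is at most $\pi$ times the probability that Brownian motion from
$w$ reaches the circle before leaving $H_\tau$. Apply the Beurling estimate
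until the motion leaves $B(w,y/2)$, and the gambler's ruin estimate in
$\Half$ afterwards. This gives
\[
 S_\tau(w)\le C\,(\Upsilon_\tau(w)/y)^{1/2}\,y/L.
\]
By \eqref{N},
$N_\tau(w)\le CL^{-\beta}(\Upsilon_\tau(w)/y)^{\beta/2-\alpha}$. By
\eqref{one} and \eqref{koebe},
$\Prob\{w\in H_\tau,\ \Upsilon_\tau(w)\le2^{-j}y\}\le C2^{-j\alpha}$. Hence
$\E[N_\tau(w)]\le CL^{-\beta}\sum_{j\ge0}2^{-j\beta/2}$.
\end{proof}

Let $\mathcal G$ be the set of pairs $(z,w)$ of distinct points of
$\ol\Half\sm\{0\}$, excluding the real pairs for which $z$ lies between $0$
and $w$.

\begin{lemma}\label{steer}
For every compact $\mathcal G_0\subset\mathcal G$ there is
$c=c(\kappa,\mathcal G_0)>0$ such that for
$(z,w)\in\mathcal G_0\cap\Half^2$,
\[
 \Prob^*_w\{N_t(z)\ge c\text{ for all }t<T_w\}\ge c.
\]
\end{lemma}

\begin{proof}
Fix $L$ so that the bound in Lemma~\ref{escape} is at most $1/2$. By
compactness, it suffices to treat a neighborhood of one pair
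$(z_0,w_0)\in\mathcal G$.

Choose a simple polygonal curve from $0$ to $w_0$, lying in $\Half$ apart
from its endpoints, whose hull does not contain $z_0$. If $w_0$ is real, the
hull is understood to include the closed region between the curve and the
real line. Such a curve exists by the definition of $\mathcal G$. Along its
Loewner chain $Z_t(w_0)$ tends to $0$ at the terminal time, whereas
$Z_t(z_0)$ stays away from $0$. So at some earlier time $t_0$ we have
$|Z_{t_0}(z_0)|>20L\,|Z_{t_0}(w_0)|$.

The Loewner equation gives
\[
 \log|g_t'(z)|=-a\int_0^t\Re\frac{1}{Z_u(z)^2}\,du,\qquad
 \log\frac{\Im Z_t(z)}{\Im z}=-a\int_0^t\frac{du}{|Z_u(z)|^2}.
\]
Thus, as long as the flow stays away from $0$, the last expression in
\eqref{N} is positive and depends continuously on the driving function and
on $z\in\ol\Half$. Let $V$ be the event that $U$ is uniformly within a small
distance of our driving function on $[0,t_0]$. Then $\Prob(V)>0$. For
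$(z,w)$ near $(z_0,w_0)$, on $V$ we have
\[
 \inf_{t\le t_0}N_t(z)\ge c,\qquad N_{t_0}(w)\ge c,\qquad
 |Z_{t_0}(z)|\ge10L\,|Z_{t_0}(w)|.
\]
By \eqref{tilt}, $\Prob^*_w\{V,\ t_0<T_w\}\ge c$.

Given $\F_{t_0}$, with $\Prob^*_w$-probability at least $1/2$ the image of
the rest of the curve stays in the disk about $0$ of radius
$\rho=L|Z_{t_0}(w)|$. For a Loewner chain whose hulls lie in this disk, and
for $|\zeta|\ge10\rho$, we have $|Z_t(\zeta)|\asymp|\zeta|$,
$|g_t'(\zeta)|\asymp1$ and $\Upsilon_t(\zeta)\asymp\Im\zeta$; see
\cite[Chapters 3 and 4]{Lbook}. Hence $N_t(\zeta)\asymp1$. Taking
$\zeta=Z_{t_0}(z)$ and using \eqref{mult} completes the proof.
\end{proof}

\begin{lemma}\label{access}
There is $c_2>0$ such that the following holds. Let $z,w\in\Half$, with
$\Re w\ge0$ and $z$ ahead of $w$. Suppose that $r=|z-w|$ satisfies
$0<r\le|w|/16$, and let $\tau\le\sigma_w(8r)$ be a stopping time. Then
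\[
 \Prob^*_w\Bigl\{N_t(z)\ge\frac{c_2}{p(w,r)}\text{ for all }
 t\in[\sigma_w(4r),T_w)\Bigm|\F_\tau\Bigr\}\ge c_2.
\]
\end{lemma}

\begin{proof}
Let $R=4r$ and $\sigma=\sigma_w(R)$. By Lemma~\ref{angle}, there is a
constant $\delta>0$ such that $N_\sigma(w)\,p(w,R)\ge\delta$ with conditional
probability at least $1/2$. We work on this event. By \eqref{harn},
$N_\sigma(z)\ge c/p(w,r)$.

Let $\phi=Z_\sigma/|Z_\sigma(w)|$. Since $\Upsilon_\sigma(w)\le CR$,
formula \eqref{Np} gives $R|\phi'(w)|\ge c$. The reverse bound is part of
\eqref{distort}, so $|\phi'|\asymp1/R$ on $B(w,R/2)$. Using \eqref{distort}
and \eqref{koebe} again, we get
\[
 |\phi(w)|=1,\qquad |\phi(z)|\asymp1,\qquad|\phi(z)-\phi(w)|\asymp1,
\]
and $\Im\phi(\zeta)\asymp(\Im\zeta\wedge R)/R$ for $\zeta=z,w$.

We claim that all pairs $(\phi(z),\phi(w))$ obtained in this way lie in one
compact subset of $\mathcal G$. Any limit of such pairs consists of distinct
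nonzero points. Suppose that both are real. Then $\Im z/r\to0$ and
$\Im w/r\to0$ along the sequence. Since $z$ is ahead of $w$, eventually
$\Re z\ge\Re w>0$. Both real parts lie in the segment $B(w,R/2)\cap\R$, on
which $\phi$ is positive and increasing. So in the limit
$\phi(z)>\phi(w)=1$, and the pair belongs to $\mathcal G$.

The result now follows from Lemma~\ref{steer}, the Markov property of
$\Prob^*_w$ at $\sigma$, and \eqref{mult}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Write $M_t=\int N_t\,d\mu$ and $r_k=2^ks$. Let $\mu_0$ be the restriction of
$\mu$ to $\{|z-w|\le s\}$, and for $k\ge1$ let $\mu_k$ be its restriction to
$\{r_{k-1}<|z-w|\le r_k\}$. Put $a_k=|\mu_k|/p(w,r_k)$. Then
$\sum_ka_k\ge2^{-\beta}c_1$. The terms with $r_k>R/16$ add up to at most
$16^\beta\eta$. So if $\eta$ is small enough,
\[
 \sum_{k=0}^na_k\ge c_3:=2^{-\beta-1}c_1,
\]
where $n$ is the largest index with $r_n\le R/16$. Choose $\theta>0$ so small
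that
\[
 (1-c_2/2)^{(c_3-3\theta)/(4\theta)}\le\epsilon.
\]

\medskip
{\bf Case 1 (concentrated case):} $a_k\ge\theta$ for some $k\le n$.

The time $\sigma=\sigma_w(4r_k)$ lies in $[\tau,\sigma_w(4s)]$. By
\eqref{harn},
\[
 M_\sigma\ge c\,N_\sigma(w)\,|\mu_k|\ge c\,\theta\,N_\sigma(w)\,p(w,4r_k).
\]
By Lemma~\ref{angle}, this is at least $c\,\theta\epsilon$ with conditional
probability at least $1-\epsilon$. It is enough to take
$\eta\le c\,\theta\epsilon$.

\medskip
{\bf Case 2 (spread case):} $a_k<\theta$ for all $k\le n$.

Go through the indices $n,n-1,\dots,2$ in decreasing order. Collect
consecutive indices into a block until their terms add up to at least
$\theta$, skip the next two indices, and repeat. A block and the two indices
skipped after it carry less than $4\theta$. The indices left at the end,
including $0$ and $1$, carry less than $3\theta$. Hence there are at least
$(c_3-3\theta)/(4\theta)$ blocks.

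To the block $\{i,\dots,j\}$ associate the times
\[
 \tau'=\sigma_w(8r_j),\qquad \tau''=\sigma_w(r_i).
\]
These lie in $[\tau,\sigma_w(4s)]$, and the time $\tau''$ of one block is no
later than the time $\tau'$ of the next. Let $\xi$ be the measure with
density $1/p(w,|z-w|)$ with respect to $\mu_i+\dots+\mu_j$, so that
$|\xi|\ge\theta$. Put
\[
 Y=\xi\bigl\{z:N_{\tau''}(z)\ge c_2/p(w,|z-w|)\bigr\}.
\]
Each atom $z$ of $\xi$ is ahead of $w$. With $r=|z-w|$, it satisfies
$r\le|w|/16$, $\tau'\le\sigma_w(8r)$ and $\sigma_w(4r)\le\tau''$. By
Lemma~\ref{access}, $\E^*_w[Y\mid\F_{\tau'}]\ge c_2|\xi|$. Since
$Y\le|\xi|$,
\[
 \Prob^*_w\{Y\ge c_2|\xi|/2\mid\F_{\tau'}\}\ge c_2/2.
\]
On this event, which belongs to $\F_{\tau''}$, we have
$M_{\tau''}\ge c_2Y\ge c_2^2\theta/2$. By successive conditioning and the
choice of $\theta$, the probability that the event fails for every block is
at most $\epsilon$. It is enough to take $\eta\le c_2^2\theta/2$.
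\end{proof}

\section{Independent curves and the Wiener test}

Theorem~\ref{main} is now proved, and it remains to deduce the other two
theorems. For the first we use the method of Peres \cite{Pe}, which replaces
the curves by percolation one at a time.

\begin{proof}[Proof of Theorem~\ref{inter}]
On a compact subset of $\Half$, the kernel $K$ is comparable to
$|z-w|^{-\alpha}$. Conformal maps are bi-Lipschitz on compact sets. So the
case $k=1$ follows from Theorem~\ref{main}.

For general $k$, cover $F$ by finitely many dyadic squares contained in
$\bigcap_iD_i$. Both the probability and the capacity are comparable to
their maxima over the pieces of $A$ in these squares. We may therefore
assume that $F$ is one square. Consider the tree of its dyadic subsquares.
For a compact set $\Sigma$ of rays in the tree, let $[\Sigma]\subset F$ be
the set of their limit points. Let $\Pi(t)$ be the set of open rays for
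independent percolation with retention probability $2^{-t}$. Lyons's
theorem \cite{Ly}, with the comparison of tree and Euclidean energies in
\cite{PP}, states that
\begin{equation}\label{lyons}
 \Prob\{\Pi(t)\cap\Sigma\ne\emptyset\}\asymp\capa_t([\Sigma]),
\end{equation}
with constants depending on $t$ and $F$ but not on $\Sigma$.

Let $\Gamma_i$ be the compact set of rays whose limits lie on $\gamma^i$.
Let $\Pi_i$ be independent copies of $\Pi(1-\kappa_i/8)$, independent also
of the curves. By \eqref{lyons} and the case $k=1$,
\[
 \Prob\{\Gamma_i\cap\Sigma\ne\emptyset\}\asymp
 \Prob\{\Pi_i\cap\Sigma\ne\emptyset\}
\]
uniformly in $\Sigma$. Now let $\Sigma$ be the set of rays with limits in
$A$. Conditioning on all the other sets, we can replace each $\Gamma_i$ in
turn by $\Pi_i$ in
$\Prob\{\Sigma\cap\Gamma_1\cap\dots\cap\Gamma_k\ne\emptyset\}$, at the cost
of a bounded factor. Since $\Pi_1\cap\dots\cap\Pi_k$ has the law of
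$\Pi(s)$, one more application of \eqref{lyons} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wiener}]
If the series converges, apply Theorem~\ref{main} and the Borel--Cantelli
lemma.

Suppose that it diverges. Theorem~\ref{main} shows that capacity is
subadditive up to a constant factor. So for every $\rho$, the set
$A^\rho=A\cap\{|z|\ge\rho\}$ satisfies $\sum_Q\capa(A^\rho\cap Q)=\infty$,
where the sum is over top squares. By Lemma~\ref{add},
$\capa(A^\rho)\ge c$.

Fix $t$ and condition on $\F_t$. If $\rho$ is large enough, then on
$\ol\Half\cap\{|z|\ge\rho\}$ the map $Z_t$ changes moduli, imaginary parts
and distances by factors between $1/2$ and $2$. Hence
$\capa(Z_t(A^\rho))\ge c$, and Theorem~\ref{main} gives
$\Prob\{\gamma\cap A^\rho\ne\emptyset\mid\F_t\}\ge c$. Letting
$\rho\to\infty$, we get
\[
 \Prob\{\gamma\cap A\text{ is unbounded}\mid\F_t\}\ge c
\]
for every $t$, with $c$ depending only on $\kappa$. By L\'evy's zero-one
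law, the event has probability one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
Tom Alberts and Michael J. Kozdron.
\newblock Intersection probabilities for a chordal SLE path and a semicircle.
\newblock {\em Electron. Commun. Probab.}, 13:448--460, 2008.

\bibitem{Bef}
Vincent Beffara.
\newblock The dimension of the SLE curves.
\newblock {\em Ann. Probab.}, 36(4):1421--1452, 2008.

\bibitem{BPP}
Itai Benjamini, Robin Pemantle and Yuval Peres.
\newblock Martin capacity for Markov chains.
\newblock {\em Ann. Probab.}, 23(3):1332--1346, 1995.

\bibitem{FL}
Laurence S. Field and Gregory F. Lawler.
\newblock Escape probability and transience for SLE.
\newblock {\em Electron. J. Probab.}, 20, no.~10, 2015.

\bibitem{Kak}
Shizuo Kakutani.
\newblock Two-dimensional Brownian motion and harmonic functions.
\newblock {\em Proc. Imp. Acad. Tokyo}, 20:706--714, 1944.

\bibitem{Lbook}
Gregory F. Lawler.
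\newblock {\em Conformally invariant processes in the plane}.
\newblock American Mathematical Society, Providence, RI, 2005.

\bibitem{LR}
Gregory F. Lawler and Mohammad A. Rezaei.
\newblock Minkowski content and natural parameterization for the
Schramm--Loewner evolution.
\newblock {\em Ann. Probab.}, 43(3):1082--1120, 2015.

\bibitem{LR2}
Gregory F. Lawler and Mohammad A. Rezaei.
\newblock Up-to-constants bounds on the two-point Green's function for SLE
curves.
\newblock {\em Electron. Commun. Probab.}, 20, no.~45, 2015.

\bibitem{LW}
Gregory F. Lawler and Brent M. Werness.
\newblock Multi-point Green's functions for SLE and an estimate of Beffara.
\newblock {\em Ann. Probab.}, 41(3A):1513--1555, 2013.

\bibitem{LZ}
Gregory F. Lawler and Wang Zhou.
\newblock SLE curves and natural parametrization.
\newblock {\em Ann. Probab.}, 41(3A):1556--1584, 2013.

\bibitem{Ly}
Russell Lyons.
\newblock Random walks, capacity and percolation on trees.
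\newblock {\em Ann. Probab.}, 20(4):2043--2088, 1992.

\bibitem{OAI}
OpenAI.
\newblock An explicit exact Hausdorff gauge for SLE.
\newblock Preprint, github.com/openai/math, 2026.

\bibitem{PP}
Robin Pemantle and Yuval Peres.
\newblock Galton--Watson trees with the same mean have the same polar sets.
\newblock {\em Ann. Probab.}, 23(3):1102--1124, 1995.

\bibitem{Pe}
Yuval Peres.
\newblock Intersection-equivalence of Brownian paths and certain branching
processes.
\newblock {\em Comm. Math. Phys.}, 177(2):417--434, 1996.

\bibitem{RZ}
Mohammad A. Rezaei and Dapeng Zhan.
\newblock Higher moments of the natural parameterization for SLE curves.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53(1):182--199,
2017.

\bibitem{RS}
Steffen Rohde and Oded Schramm.
\newblock Basic properties of SLE.
\newblock {\em Ann. of Math. (2)}, 161(2):883--924, 2005.

\bibitem{SZ}
Oded Schramm and Wang Zhou.
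\newblock Boundary proximity of SLE.
\newblock {\em Probab. Theory Related Fields}, 146:435--450, 2010.

\bibitem{Zhan}
Dapeng Zhan.
\newblock An exact Hausdorff measure as natural length for SLE.
\newblock arXiv:2610.15066, 2026.

\end{thebibliography}

\end{document}
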